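\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfL}{\mathfrak{L}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\CH}{CH}
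\DeclareMathOperator{\cInd}{c-Ind}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Depth and fields of rationality]{Depth and fields of rationality of representations of $p$-adic reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Kirillov character formula for all Moy--Prasad subgroups of level greater than $e/(p-1)$ in a tamely ramified $p$-adic reductive group, under a mild assumption on $p$.
From it we deduce a bound for the depth of an irreducible representation in terms of its field of rationality, which extends theorems of Serre--Tate, Brumer--Kramer and Brumer.
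For odd $p$, the bound is attained over $\Q_{p}$ by $\GL_{N}$ and by the split adjoint exceptional groups.
\end{abstract}

\maketitle

\section{Introduction}
Our aim is to determine how wildly ramified a representation of a $p$-adic reductive group can be when its field of rationality is given.

We begin with the classical form of this question.
Let $F$ be a $p$-adic field with absolute ramification index $e$.
The inertia group of $F$ acts on the Tate module of an abelian variety of dimension $g$ with rational traces.
From this, Serre and Tate deduced that the action is tame if $p>2g+1$ (\cite{ST68}), and Brumer and Kramer found the optimal bound for the conductor at the remaining primes (\cite{BK94}).
On the automorphic side, Brumer proved that if a high power of $p$ divides the level of a newform with trivial character, then its Hecke field contains the real subfield of an explicit $p$-power cyclotomic field (\cite{Bru95}).

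Now let $\bfG$ be a connected reductive group over $F$, and $\pi$ an irreducible smooth complex representation of $G:=\bfG(F)$.
The \textit{field of rationality} $\Q(\pi)$ is the fixed field of
\[
\{\sigma\in\Aut(\C)\mid \pi\otimes_{\C,\sigma}\C\cong\pi\},
\]
and the wild ramification of $\pi$ is measured by its \textit{depth} (\cite{MP94,MP96}).
The problem is to find the analogues of the above theorems for $\bfG$.
For which $p$ can a representation with $\Q(\pi)=\Q$ have positive depth, how large can the depth be, and which cyclotomic numbers does a given depth force into $\Q(\pi)$?
Shin and Templier bounded the depth in terms of $[\Q(\pi):\Q]$ for general linear groups through the local Langlands correspondence, and treated classical groups through endoscopy (\cite{ShT14}).
As far as we know, no optimal bound has been obtained for a general group.

We answer these questions for tamely ramified groups under the following assumption.

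\begin{defn}\label{defn:suitable}
We say that $p$ is \textit{suitable} for $\bfG$ in each of the following cases:
\begin{enumerate}
\item[(a)] $p$ is odd and very good for $\bfG$, and $p\neq3$ if $\bfG$ has a trialitarian factor of type $D_{4}$;
\item[(b)] $\bfG$ is a form of $\GL_{N}$, and it is an inner form if $p=2$.
\end{enumerate}
\end{defn}

Thus every odd prime is suitable for symplectic, special orthogonal and unitary groups, and every $p\geq7$ is suitable for $E_{8}$.
In particular, $p$ may divide the order of the Weyl group.
Let $d_{1},\ldots,d_{l}$ be the degrees of the basic invariants of the absolute Weyl group of $\bfG$.
We put
\[
m(\bfG,p):=\max\{n\geq1\mid \text{$(p-1)p^{n-1}$ divides some $d_{i}$}\},
\]
with $m(\bfG,p):=0$ if this set is empty.
Our result is the following.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
Let $\bfG$ be tamely ramified over $F$, and $\pi$ an irreducible smooth representation of $G$ of depth $r>0$.
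We put $m:=m(\bfG,p)$.
\begin{enumerate}
\item
Assume that $p$ is suitable, and put $n:=\max\{1,\lceil\frac{r}{e}-\frac{1}{p-1}\rceil\}$.
Then, for some $i$, the field $\Q(\pi)$ contains the subfield of $\Q(\mu_{p^{n}})$ fixed by
\[
\{u\in(\Z/p^{n}\Z)^{\times}\mid u^{d_{i}}=1\}.
\]
\item
If $\Q(\pi)=\Q$, then $p-1$ divides some $d_{i}$.
If moreover $p$ is odd and suitable, then
\[
r\leq e\Bigl(m+\frac{1}{p-1}\Bigr).
\]
\item
Conversely, assume that $F=\Q_{p}$ with $p$ odd, that $\bfG$ is split with connected center, and that $m\geq1$.
Then $G$ has an irreducible representation of depth $1+\frac{1}{p-1}$ whose field of rationality is $\Q$.
For $\bfG=\GL_{N}$, there is one of depth $m+\frac{1}{p-1}$.
\end{enumerate}
\end{thm}

For an exceptional group and a suitable prime we have $m\leq1$, so that (2) and (3) match.
For example, a representation of the split group $E_{8}(\Q_{p})$ with $\Q(\pi)=\Q$ has depth zero unless
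\[
p\in\{2,3,5,7,11,13,19,31\},
\]
and for $p=7,11,13,19,31$ its largest possible depth is exactly $p/(p-1)$.
For $\GL_{2}(\Q_{p})$ with $p$ odd, (1) is Brumer's theorem.
We prove no upper bound for the depth at the primes which are not suitable, and we do not claim that (2) is optimal when $m\geq2$, except for $\GL_{N}$.

The idea of the proof is to avoid Langlands parameters and to compare $\pi$ with its Galois conjugates on one compact open subgroup.
The constituents of $\pi$ on such a subgroup are described by linear forms $X$ on the Lie algebra, and $\sigma\in\Aut(\C)$ multiplies $X$ by the value $u\in\Z_{p}^{\times}$ of the cyclotomic character.
If $\sigma$ fixes $\pi$, then $X$ and $uX$ are conjugate up to an error.
An invariant polynomial of degree $d$ then shows that $u^{d}$ is close to $1$.

This is carried out in three steps.
First, we show that one of the basic invariants is as large as possible on a minimal $K$-type of $\pi$.

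Second, we have to make the error small enough.
It decreases as the subgroup grows, and the constant $\frac{1}{p-1}$ requires the Moy--Prasad subgroups $G_{x,s}$ for all $s>\frac{e}{p-1}$.
The orbit method of Howe (\cite{How77}) and its refinements (\cite{JZ06,BS08,GS09}) do not reach this range; the hypotheses made there for odd $p$ hold for $s\geq\frac{e}{p-2}$.
We obtain a character formula in the whole range, at the price of grouping the characters by orbits of the larger group $G_{x,0+}$ (Theorem \ref{thm:char}).
It comes from an identity
\[
\exp(X)\exp(Y)=\exp\bigl(\Ad(a)X+\Ad(b)Y\bigr),\qquad a,b\in G_{x,0+}.
\]
The usual construction writes $a$ and $b$ as exponentials of Lie series, and these exponentials need not converge in our range.
We replace the exponential by an integral equivariant chart, and cancel the resulting error by using the Maurer--Cartan form.
This is the main new point of the paper.

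Third, we compare the invariants, and construct the extremal representations.
For the latter we use a Levi subgroup whose Coxeter number is $p-1$.

Some comments on earlier work are in order.
For unitary groups over the real numbers the above identity is Thompson's exponential formula (\cite{Tho86}), and its formal version is related to the work of Kashiwara and Vergne (\cite{KV78}).
The use of invariant differential forms in that problem appears in \cite{AM02}.
The passage from such an identity to a character formula follows \cite{BS08}, and the intertwining argument is Howe's.
Invariants of minimal $K$-types are related to Langlands parameters in \cite{CDT25}.
The condition that $p-1$ divide a degree is familiar from Minkowski-type bounds for finite subgroups of reductive groups (\cite{Ser07}), so Theorem \ref{thm:intro} agrees with what Langlands parameters suggest.
For large $p$ one could try to approach it through the parametrizations of tame representations (see \cite{CF26,Mis26}).
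Our proof of (1) and (2) uses neither parameters nor a classification of supercuspidal representations.

The paper is arranged as follows.
Section \ref{sec:types} treats minimal $K$-types and invariant polynomials.
Section \ref{sec:exp} proves the exponential formula, and Section \ref{sec:char} derives the character formula from it.
Section \ref{sec:main} contains the comparison of Galois conjugates, the extremal examples, and the proof of the main theorem.

\setcounter{tocdepth}{2}
\tableofcontents

\medbreak
\noindent{\bfseries Notation.}\quad
\begin{description}
\item[$p$-adic field]
The ring of integers of $F$, its maximal ideal and its residue field are $\mcO$, $\mfp$ and $k$, and $\varpi$ is a uniformizer.
The valuation $v$ of $\ol{F}$ is normalized by $v(\varpi)=1$.
We put $e:=v(p)$ and $s_{0}:=e/(p-1)$.
If $\Lambda$ is a finite free $\Z_{p}$-module and $z\in\Lambda\otimes\ol{F}$, then $v(z)$ is the minimum of the valuations of the coordinates of $z$.

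\item[additive character]
We use a character $\psi$ of $F$ which is trivial on $\mfp$ but not on $\mcO$.

\item[Galois conjugation]
For $\sigma\in\Aut(\C)$, we put $\pi^{\sigma}:=\pi\otimes_{\C,\sigma}\C$, and let $u_{\sigma}\in\Z_{p}^{\times}$ be the exponent by which $\sigma$ acts on $\mu_{p^{\infty}}$.
Thus $\sigma(\psi(y))=\psi(u_{\sigma}y)$.
We call $\pi$ \textit{rational} if $\pi^{\sigma}\cong\pi$ for every $\sigma$.

\item[reductive group]
The group $\bfG$ always splits over a tamely ramified extension.
We write $\mfg$ for its Lie algebra over $F$, and $\mfg^{\ast}$ for the dual.
The degrees $d_{i}$ refer to the action of the absolute Weyl group $W$ on the Lie algebra of a maximal torus, so the center contributes degrees equal to $1$.
Up to the end of Section \ref{subsec:conj}, we assume that $p$ is suitable.
\end{description}

\section{Minimal $K$-types and invariant polynomials}\label{sec:types}

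\subsection{Moy--Prasad filtrations}
Let $x$ be a rational point of the reduced building of $\bfG$, that is, a point with rational barycentric coordinates.
Let $\mcG$ be the split reductive group over $\Z_{p}$ with the absolute root datum of $\bfG$, and put $\mfL:=\Lie\mcG$.
We choose a finite Galois extension $E/F$ over which $\bfG$ splits and $x$ becomes special.
We identify $\bfG_{E}$ with $\mcG_{E}$ so that $x$ is the point fixed by $\mcG(\mcO_{E})$, and fix a closed embedding of $\mcG$ into a general linear group over $\Z_{p}$.
Then, for $s>0$ and $t\in\mathbb{R}$, the Moy--Prasad filtrations are given by
\begin{equation}\label{eq:MP}
\begin{gathered}
G_{x,s}=\{g\in G\mid v(g-1)\geq s\},\\
\mfg_{x,t}=\{Y\in\mfg\mid v(Y)\geq t\},\qquad
\mfg^{\ast}_{x,t}=\{X\in\mfg^{\ast}\mid v(X)\geq t\}.
\end{gathered}
\end{equation}
For a split group this is read off from the root subgroups, and the general case follows by tame descent (see \cite[Section 1]{Adl98} and \cite[Section 2]{Yu01}).
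Under the pairing $\psi(X(Y))$, the annihilator of $\mfg_{x,s}$ is $\mfg^{\ast}_{x,(-s)+}$.

We also need the graded form of \eqref{eq:MP}.
We fix compatible powers $\varpi^{t}\in\ol{F}$ for $t\in\Q$, and put
\[
V_{t}:=(\mfg_{x,t}/\mfg_{x,t+})\otimes_{k}\ol{k},\qquad
V^{\ast}_{t}:=(\mfg^{\ast}_{x,t}/\mfg^{\ast}_{x,t+})\otimes_{k}\ol{k}.
\]
Division by $\varpi^{t}$ followed by reduction gives decompositions
\begin{equation}\label{eq:grading}
\mfL\otimes\ol{k}=\bigoplus_{t\in\Q/\Z}V_{t},\qquad
\mfL^{\ast}\otimes\ol{k}=\bigoplus_{t\in\Q/\Z}V^{\ast}_{t},
\end{equation}
which are gradings of the Lie algebra and of its coadjoint module.
The reductive quotient $\mathsf{G}_{x}$ at $x$ acts on $V^{\ast}_{t}$ through a homomorphism $\mathsf{G}_{x,\ol{k}}\rightarrow\mcG_{\ol{k}}$ whose differential has image $V_{0}$.
Again these facts are seen on a Chevalley basis in the split case, and descend along a tame extension by taking eigenspaces of the inertia group (see also \cite{Fin21}).

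\subsection{Invariant forms and invariant polynomials}
In case (a) of Definition \ref{defn:suitable}, let $\mcG'$ be the simply connected cover of the derived group of $\mcG$, and $\mathfrak{z}$ the Lie algebra of the maximal central torus.
In case (b), we put $\mcG':=\mcG$ and $\mathfrak{z}:=0$.
We write $\bfG'$ for the corresponding $F$-group, and put $\mfL':=\Lie\mcG'$.
In case (a) the center of $\mcG'$ has order prime to $p$.
Hence, in both cases,
\[
\mfL=\mathfrak{z}\oplus\mfL'.
\]
The Galois action on $\bfG'(E)$ differs from that on $\mcG'(E)$ by automorphisms of $\mcG'_{E}$.
Let $\bfA$ be the group generated by them and by the inner automorphisms of $\mcG'_{\ol{F}}$.

The map in the next lemma is a quasi-logarithm in the sense of \cite{KV06}; its construction goes back to \cite{BR85}.

\begin{lem}\label{lem:chart}
There exist a perfect $\bfA$-invariant symmetric bilinear form $\lan\,,\,\ran$ on $\mfL'$, and an $\bfA$-equivariant morphism $\Phi\colon\mcG'\rightarrow\mfL'$ over $\Z_{p}$ such that $\Phi(1)=0$ and $d\Phi_{1}=\mathrm{id}$.
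\end{lem}

\begin{proof}
In case (b), we take the trace form.
We put $\Phi(g):=g-1$ for an inner form, and $\Phi(g):=(g-g^{-1})/2$ for an outer form.

In case (a), we choose a representation of each simple factor of $\mcG'$ over $\Z_{p}$.
We take the standard representation in the classical types, and a smallest nontrivial one in the exceptional types.
In types $A$ and $E_{6}$ we add its dual.
In type $D_{4}$ we make a Galois-stable choice of an eight-dimensional representation, except in the trialitarian case, where we take the sum of all three.
Let $\tau$ be the direct sum of these representations.
Its isomorphism class over $\ol{F}$ is fixed by $\bfA$.
The Dynkin indices are $1$ or $2$ in the classical non-trialitarian cases, $6$ in the trialitarian case, and $2,6,12,12,60$ for $G_{2},F_{4},E_{6},E_{7},E_{8}$.
They are prime to $p$, and $p$ is very good.
Thus $\lan Y,Z\ran:=\tr(d\tau(Y)d\tau(Z))$ is perfect (cf.\ \cite[I.5.3]{SS70}).
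It remains to define $\Phi$ by
\[
\lan\Phi(g),Z\ran=\tr\bigl((\tau(g)-1)\,d\tau(Z)\bigr).\qedhere
\]
\end{proof}

We use this form to identify $\mfL^{\ast}$ with $\mathfrak{z}^{\ast}\oplus\mfL'$.

\begin{lem}\label{lem:inv}
There exist homogeneous $\mcG$-invariant polynomials $P_{1},\ldots,P_{l}$ on $\mfL^{\ast}$, with coefficients in $\Z_{p}$ and of degrees $d_{1},\ldots,d_{l}$, whose common zeros in $\mfL^{\ast}\otimes\ol{k}$ are the nilpotent elements of $\mfL'\otimes\ol{k}$.
\end{lem}

\begin{proof}
In case (b), we take the coefficients of the characteristic polynomial.
In case (a), the coordinates of $\mathfrak{z}^{\ast}$ give the invariants of degree $1$.
Let $\mathfrak{t}\subset\mfL'$ be the Lie algebra of a split maximal torus.
Since $p$ is not a torsion prime, $\Z_{p}[\mathfrak{t}]^{W}$ is a polynomial ring on homogeneous generators of the remaining degrees (\cite{Dem73}).
They extend to invariant polynomials on $\mfL'\otimes\Q_{p}$.
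If an extension were not integral, then the reduction of a suitable multiple would be a nonzero invariant vanishing on $\mathfrak{t}\otimes\ol{k}$.
This contradicts the density of semisimple elements.
Finally, an invariant depends only on the semisimple part of an element, and the only common zero in $\mathfrak{t}\otimes\ol{k}$ is $0$ because $\Z_{p}[\mathfrak{t}]$ is finite over $\Z_{p}[\mathfrak{t}]^{W}$.
\end{proof}

For $X\in\mfg^{\ast}_{x,t}$, we have $v(P_{i}(X))\geq d_{i}t$.
We call $X$ \textit{semistable} if the closure of the $\mathsf{G}_{x}$-orbit of its image $\ol{X}\in V^{\ast}_{t}$ does not contain $0$.

\begin{lem}\label{lem:ss}
Let $t\in\Q$.
If $X\in\mfg^{\ast}_{x,t}$ is semistable, then $v(P_{i}(X))=d_{i}t$ for some $i$.
\end{lem}

\begin{proof}
We use the tangent space argument of Richardson and Vinberg (\cite{Ric67,Vin76}).
If the assertion fails, then $\ol{X}$ is nilpotent by Lemma \ref{lem:inv}.
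Let $C$ be its $\mcG(\ol{k})$-orbit.
Since $p$ is good, the derived group of $\mcG'$ is simply connected, and $\mfL'$ has a perfect invariant form, $C$ is stable under $\ol{k}^{\times}$ and its tangent space at any point $Z$ is $(\mfL\otimes\ol{k})\cdot Z$ (\cite[Sections 2.9 and 2.10]{Jan04}).
By \eqref{eq:grading}, for $Z\in C\cap V^{\ast}_{t}$ we get
\[
T_{Z}(C\cap V^{\ast}_{t})
\subset\bigl((\mfL\otimes\ol{k})\cdot Z\bigr)\cap V^{\ast}_{t}
=V_{0}\cdot Z
\subset T_{Z}(\mathsf{G}_{x}\cdot Z).
\]
Hence every $\mathsf{G}_{x}$-orbit in $C\cap V^{\ast}_{t}$ is open in $C\cap V^{\ast}_{t}$.
The connected set $\ol{k}^{\times}\ol{X}$ therefore lies in one orbit, whose closure contains $0$.
This contradicts the semistability of $X$.
\end{proof}

\subsection{Minimal $K$-types}
Let $r>0$.
An element $X\in\mfg^{\ast}_{x,-r}$ defines a character $\chi_{X}$ of $G_{x,r}/G_{x,r+}$ by
\[
\chi_{X}(g):=\psi(X(Y)),\quad\text{where $Y\in\mfg_{x,r}$ and $v(g-1-Y)>r$}.
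\]
It is called a \textit{minimal $K$-type} if $X+\mfg^{\ast}_{x,(-r)+}$ contains no nilpotent element.
We use the following results of Moy and Prasad.

\begin{thm}[{\cite[Section 4 and Theorem 5.2]{MP94}, \cite[Theorem 3.5]{MP96}}]\label{thm:MP}
Let $\pi$ be an irreducible smooth representation of $G$ of depth $r>0$.
\begin{enumerate}
\item
The number $r$ is rational, and $\pi$ contains a minimal $K$-type $(G_{x,r},\chi_{X})$ at some rational point $x$.
The element $X$ is semistable.
\item
If $\pi$ contains another minimal $K$-type $(G_{x,r},\chi_{X'})$, then some element of $X+\mfg^{\ast}_{x,(-r)+}$ is $G$-conjugate to an element of $X'+\mfg^{\ast}_{x,(-r)+}$.
\end{enumerate}
\end{thm}

\section{A $p$-adic exponential formula}\label{sec:exp}
In this section and the next, we keep the point $x$, fix $s>s_{0}$, and put
\[
\mfh:=\mfg_{x,s},\qquad H:=G_{x,s},\qquad K:=G_{x,0+}.
\]
We give $\mfh$ and $H$ the Haar measures of total mass one.

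\subsection{The Campbell--Hausdorff series}
\begin{lem}\label{lem:exp}
The exponential series defines a measure-preserving bijection $\mfh\rightarrow H$, whose inverse is the logarithm series.
For $r\geq s$, it maps $\mfg_{x,r}$ onto $G_{x,r}$, and $\chi_{X}(\exp Y)=\psi(X(Y))$ for $X\in\mfg^{\ast}_{x,-r}$ and $Y\in\mfg_{x,r}$.
\end{lem}

\begin{proof}
Since $v(n!)\leq(n-1)s_{0}$, the two series are mutually inverse isometries between the sets of matrices $\{v(Y)\geq s\}$ and $\{v(g-1)\geq s\}$, and $v(\exp Y-1-Y)>v(Y)$ for $Y\neq0$.
Let $Y\in\mfh$.
The analytic curve $\exp(tY)$, where $v(t)\geq0$, lies in $\bfG$ for small $t$, hence for all $t$.
The Taylor coefficients of $f(\exp(tY))$ belong to $F$ for every $f\in F[\bfG]$.
Thus $\exp Y\in G$.
Conversely, for $g\in H$ and large $n$, we have $\log g=p^{-n}\log(g^{p^{n}})\in\mfg$.
By \eqref{eq:MP}, we obtain an isometry of $\mfh$ onto $H$.
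It carries the cosets of $\mfg_{x,r}$ onto those of $G_{x,r}$, as these are the balls of the same radius.
Hence it preserves the measures.
\end{proof}

Let $\CH(X,Y)=\log(\exp X\exp Y)$ be the Campbell--Hausdorff series.
Its term of degree $n+1$, multiplied by $p^{\lfloor n/(p-1)\rfloor}$, belongs to the free Lie algebra over $\Z_{p}$ on $X$ and $Y$ (\cite[Chapter II, Section 8]{Bou}).
Thus the series converges on $\mfh\times\mfh$, where it gives the group law of $H$.
The free Lie algebra is spanned by iterated brackets with the generators.
Therefore
\begin{equation}\label{eq:CH}
\CH(X,Y)=X+Y+[A,X]+[B,Y]
\end{equation}
for Lie series $A$ and $B$ whose terms of degree $n$ have denominators dividing $p^{\lfloor n/(p-1)\rfloor}$.

\subsection{The formal solution}
Let $z=(z_{j})$ be the coordinates of $(X,Y)\in\mfL'\oplus\mfL'$ in a $\Z_{p}$-basis.
We put
\[
\mcR:=\Bigl\{\sum_{n\geq1}f_{n}\in\Q_{p}[[z]]\;\Big|\;\text{$f_{n}$ is homogeneous of degree $n$ and $v(f_{n})\geq-ns_{0}$}\Bigr\}.
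\]
This set is closed in the $z$-adic topology.
It is stable under the operators $z_{i}\,\partial/\partial z_{j}$, and under substitution into any power series over $\Z_{p}$ without constant term.
Let $\mathcal{E}$ be the set of elements of $\mcR\otimes\mfL'$ whose homogeneous parts are $\bfA$-equivariant maps.
The series $A$ and $B$ of \eqref{eq:CH} define elements of $\mathcal{E}$.

The map $\Phi$ of Lemma \ref{lem:chart} identifies the formal completion of $\mcG'$ at $1$ with that of $\mfL'$ at $0$.
Let $\Psi$ be its inverse, which is equivariant and defined over $\Z_{p}$.

\begin{prop}\label{prop:formal}
There exist $\alpha,\beta\in\mathcal{E}$ such that
\[
\CH(X,Y)=\Ad(\Psi(\alpha))X+\Ad(\Psi(\beta))Y.
\]
\end{prop}

\begin{proof}
We write the pull-back of the Maurer--Cartan form as
\[
\Psi(Z)^{-1}d\Psi(Z)=(1+M(Z))\,dZ.
\]
Here $M$ is an equivariant $\End(\mfL')$-valued power series over $\Z_{p}$ with $M(0)=0$.
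For arbitrary $\alpha,\beta\in\mathcal{E}$, we define $Q(\alpha,\beta)=(Q_{1},Q_{2})$ by the equality of one-forms
\begin{equation}\label{eq:Q}
\lan X,M(\alpha)\,d\alpha\ran+\lan Y,M(\beta)\,d\beta\ran=-\lan Q_{1},dX\ran-\lan Q_{2},dY\ran.
\end{equation}
The coefficient of $dz_{j}$ on the left is a $\Z_{p}$-linear combination of products of an entry of $M(\alpha)$ or $M(\beta)$ with a coordinate of $z_{i}\,\partial\alpha/\partial z_{j}$ or $z_{i}\,\partial\beta/\partial z_{j}$.
Both factors belong to $\mcR$.
Since the bilinear form is perfect and the left-hand side is $\bfA$-invariant, we get $Q_{1},Q_{2}\in\mathcal{E}$.
Moreover, since neither factor has a constant term, changing $(\alpha,\beta)$ in degrees $\geq n$ changes $Q(\alpha,\beta)$ only in degrees $\geq n+1$.
By iteration, we find a solution $(\alpha,\beta)\in\mathcal{E}^{2}$ of
\begin{equation}\label{eq:fix}
(\alpha,\beta)+Q(\alpha,\beta)=(A,B).
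\end{equation}

We put $a:=\Psi(\alpha)$ and $b:=\Psi(\beta)$.
For $Z\in\mfL'$, let $Z^{\sharp}$ be the vector field $([Z,X],[Z,Y])$.
Differentiating the equivariance of $\alpha$ and $a$ under conjugation, we get
\[
d\alpha(Z^{\sharp})=[Z,\alpha],\qquad (a^{-1}da)(Z^{\sharp})=\Ad(a)^{-1}Z-Z.
\]
As $M(\alpha)\,d\alpha=a^{-1}da-d\alpha$, it follows that
\[
\lan X,M(\alpha)\,d\alpha(Z^{\sharp})\ran=\lan\Ad(a)X-X-[\alpha,X],Z\ran.
\]
The same holds for $Y$, $\beta$ and $b$.
On the other hand, the value of the right-hand side of \eqref{eq:Q} on $Z^{\sharp}$ is $\lan[Q_{1},X]+[Q_{2},Y],Z\ran$.
Since $Z$ is arbitrary, we obtain
\[
\Ad(a)X+\Ad(b)Y=X+Y+[\alpha+Q_{1},X]+[\beta+Q_{2},Y].
\]
By \eqref{eq:fix} and \eqref{eq:CH}, this is $\CH(X,Y)$.
\end{proof}

\subsection{Specialization to Moy--Prasad subgroups}
\begin{thm}\label{thm:exp}
There exist maps $a,b\colon\mfh\times\mfh\rightarrow K$ such that
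\[
\exp(X)\exp(Y)=\exp\bigl(\Ad(a(X,Y))X+\Ad(b(X,Y))Y\bigr),
\]
and such that
\[
\Theta(X,Y):=\bigl(\Ad(a(X,Y))X,\ \Ad(b(X,Y))Y\bigr)
\]
is a measure-preserving bijection of $\mfh\times\mfh$.
\end{thm}

\begin{proof}
The decomposition $\mfL=\mathfrak{z}\oplus\mfL'$ induces a decomposition of $\mfh$, and both sides of the formula are additive in the central components.
We let $a$ and $b$ depend only on the other components, and so may assume that $X$ and $Y$ lie in $\Lie\bfG'$.

Every element of $\mcR$ converges at $(X,Y)$, to a value of valuation at least $s-s_{0}>0$.
Thus we can evaluate $\alpha$, $\beta$, $a=\Psi(\alpha)$ and $b=\Psi(\beta)$ at $(X,Y)$, and the identity of Proposition \ref{prop:formal} holds for the values.
The homogeneous parts of $\alpha$ and the map $\Phi$ are defined over $\Q_{p}$ and are $\bfA$-equivariant.
Hence they commute with the Galois action attached to $\bfG'$, and in particular $\alpha(X,Y)$ is $F$-rational.
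The element $a(X,Y)$ is the unique preimage of $\alpha(X,Y)$ under $\Phi$ in the kernel of reduction of $\mcG'(\mcO_{E})$.
This kernel is $\bfG'(E)_{x,0+}$, so it is Galois-stable.
Therefore $a(X,Y)$ is $F$-rational, and its image in $G$ lies in $K$ by \eqref{eq:MP}.
The same applies to $b$.

The entries of $\Ad(a)-1$ and $\Ad(b)-1$ belong to $\mcR$.
Hence $\Theta-\mathrm{id}$ is a series whose term of degree $n+1$ vanishes for $n\leq0$, and has valuation at least $-ns_{0}$ for $n\geq1$.
It follows that
\[
v\bigl(\Theta(z)-\Theta(z')-(z-z')\bigr)\geq v(z-z')+(s-s_{0})
\]
for $z,z'\in\mfh\times\mfh$.
Thus $\Theta$ is an isometry.
It induces a permutation of the finite set $(\mfh/\mfg_{x,t})^{2}$ for every $t\geq s$, which proves the last assertion.
\end{proof}

\section{Characters of Moy--Prasad subgroups}\label{sec:char}

\subsection{The character formula}
We put $\mfh^{\perp}:=\mfg^{\ast}_{x,(-s)+}$.
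The group $K$ acts on the Pontryagin dual $\mfg^{\ast}/\mfh^{\perp}$ of $\mfh$ with finite orbits.

\begin{thm}\label{thm:char}
The set of irreducible smooth representations of $H$ is a disjoint union of finite sets $\Irr_{\Omega}$, indexed by the $K$-orbits $\Omega$ in $\mfg^{\ast}/\mfh^{\perp}$, such that
\begin{equation}\label{eq:char}
\sum_{\rho\in\Irr_{\Omega}}\dim\rho\cdot\tr\rho(\exp Y)=\sum_{X\in\Omega}\psi(X(Y))\quad\text{for every $Y\in\mfh$}.
\end{equation}
\end{thm}

\begin{proof}
Let $f_{1},f_{2},f$ be locally constant functions on $\mfh$, of which $f_{1}$ and $f_{2}$ are $K$-invariant.
The change of variables $\Theta$ of Theorem \ref{thm:exp} gives
\[
\iint f_{1}(Y_{1})f_{2}(Y_{2})f(\CH(Y_{1},Y_{2}))\,dY_{1}dY_{2}
=\iint f_{1}(Y_{1})f_{2}(Y_{2})f(Y_{1}+Y_{2})\,dY_{1}dY_{2}.
\]
By Lemma \ref{lem:exp}, this means that $\exp$ identifies the convolution of $K$-invariant functions on $\mfh$ with that on $H$.
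Hence the functions
\[
\varepsilon_{\Omega}(\exp Y):=\sum_{X\in\Omega}\psi(-X(Y))
\]
are mutually orthogonal idempotents in the Hecke algebra of $H$.
They are central since $H\subset K$.
For $t\geq s$, the sum of the $\varepsilon_{\Omega}$ over $\Omega\subset\mfg^{\ast}_{x,(-t)+}/\mfh^{\perp}$ is the idempotent attached to the subgroup $G_{x,t}$.
Thus, for every irreducible smooth $\rho$, there is exactly one $\Omega$ such that $\rho(\varepsilon_{\Omega})=1$.
This defines the sets $\Irr_{\Omega}$.
Writing $\varepsilon_{\Omega}$ as a sum of primitive central idempotents, we get \eqref{eq:char}.
\end{proof}

\begin{cor}\label{cor:Galois}
If $\rho\in\Irr_{\Omega}$ and $\sigma\in\Aut(\C)$, then $\rho^{\sigma}\in\Irr_{u_{\sigma}\Omega}$.
\end{cor}

\begin{proof}
We apply $\sigma$ to \eqref{eq:char}, and use the linear independence of characters.
\end{proof}

\subsection{Intertwining}
\begin{prop}\label{prop:intertwine}
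Suppose that $\rho\in\Irr_{\Omega}$ and $\rho'\in\Irr_{\Omega'}$ occur in the same irreducible smooth representation $\pi$ of $G$.
Let $X+\mfh^{\perp}\in\Omega$ and $X'+\mfh^{\perp}\in\Omega'$.
Then some element of $X+\mfh^{\perp}$ is $G$-conjugate to an element of $X'+\mfh^{\perp}$.
\end{prop}

\begin{proof}
The $G$-translates of a copy of $\rho$ span $\pi$.
So, for some $g\in G$, the translate by $g$ has a nonzero projection to the $\rho'$-isotypic part.
Then ${}^{g}\rho$ and $\rho'$ have a common constituent on
\[
H\cap gHg^{-1}=\exp(\mfh\cap\Ad(g)\mfh).
\]
The left-hand side of \eqref{eq:char} is the character of a representation containing $\rho$, and similarly for $\Omega'$ and $\rho'$.
Hence the inner product over $H\cap gHg^{-1}$ of the $g$-conjugate of the first character with the second is positive.
Computing it from the right-hand sides, we find $X_{1}+\mfh^{\perp}\in\Omega$ and $X_{1}'+\mfh^{\perp}\in\Omega'$ such that $gX_{1}$ and $X_{1}'$ define the same character of $\mfh\cap\Ad(g)\mfh$.
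In other words, $gX_{1}-X_{1}'\in g\mfh^{\perp}+\mfh^{\perp}$, so $g(X_{1}+\mfh^{\perp})$ meets $X_{1}'+\mfh^{\perp}$.
As $\Omega$ and $\Omega'$ are $K$-orbits, the assertion follows.
\end{proof}

\section{Fields of rationality of representations of positive depth}\label{sec:main}

\subsection{Comparison with Galois conjugates}\label{subsec:conj}
\begin{prop}\label{prop:key}
Let $\pi$ be an irreducible smooth representation of $G$ of depth $r>0$.
Then there exists $d\in\{d_{1},\ldots,d_{l}\}$ such that
\[
v(u_{\sigma}^{d}-1)>0\quad\text{and}\quad v(u_{\sigma}^{d}-1)\geq r-s_{0}
\]
for every $\sigma\in\Aut(\C)$ satisfying $\pi^{\sigma}\cong\pi$.
\end{prop}

\begin{proof}
We take $x$ and $X$ as in Theorem \ref{thm:MP} (1).
By Lemma \ref{lem:ss}, one of the invariants $P=P_{i}$, of degree $d=d_{i}$, satisfies $v(P(X))=-dr$.
Since $P$ is integral and homogeneous, for $s\leq r$ we have
\begin{equation}\label{eq:error}
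v\bigl(P(X_{1}+Z)-P(X_{1})\bigr)>-dr+(r-s)
\quad\text{if $X_{1}\in\mfg^{\ast}_{x,-r}$ and $Z\in\mfg^{\ast}_{x,(-s)+}$}.
\end{equation}
Let $\pi^{\sigma}\cong\pi$, and put $u:=u_{\sigma}$.

The representation $\pi$ contains the minimal $K$-type $\sigma\circ\chi_{X}=\chi_{uX}$.
By Theorem \ref{thm:MP} (2), we have $P(X+Z)=P(uX+Z')$ for some $Z,Z'\in\mfg^{\ast}_{x,(-r)+}$.
Then \eqref{eq:error} with $s=r$ gives $v((u^{d}-1)P(X))>-dr$.
This is the first inequality, and it implies the second if $r\leq s_{0}$.

Suppose that $r>s_{0}$, and take $s$ with $s_{0}<s\leq r$.
Let $\rho$ be an irreducible constituent of $\pi|_{G_{x,s}}$ containing $\chi_{X}$, and let $\rho\in\Irr_{\Omega}$.
We restrict \eqref{eq:char} to $G_{x,r}$ and take the inner product with $\chi_{X}$.
It is positive, so by Lemma \ref{lem:exp} some element of $\Omega$ has a representative $X_{1}\in X+\mfg^{\ast}_{x,(-r)+}$.
By \eqref{eq:error}, we still have $v(P(X_{1}))=-dr$.
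Now $\rho^{\sigma}$ also occurs in $\pi$, and it belongs to $\Irr_{u\Omega}$ by Corollary \ref{cor:Galois}.
Proposition \ref{prop:intertwine} shows that $P(X_{1}+Z)=P(uX_{1}+Z')$ for some $Z,Z'\in\mfg^{\ast}_{x,(-s)+}$.
From \eqref{eq:error} we get $v(u^{d}-1)>r-s$.
It remains to let $s$ tend to $s_{0}$.
\end{proof}

\subsection{Rational representations of large depth}
In this subsection, $F=\Q_{p}$ and $p$ is odd.

\begin{lem}\label{lem:ind}
If a Levi subgroup of $G$ has a rational irreducible supercuspidal representation $\tau$, then $G$ has a rational irreducible representation of the same depth.
\end{lem}

\begin{proof}
The unnormalized parabolic induction of $\tau\otimes\eta$ is irreducible for $\eta$ in a nonempty Zariski open set of unramified characters (\cite[VI.8]{Ren10}).
The characters with values in $\Q^{\times}$ are Zariski dense, so we can choose $\eta$ among them.
Unnormalized induction commutes with $\Aut(\C)$, and preserves the depth by \cite[Theorem 5.2]{MP96}.
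\end{proof}

The next construction uses Kostant's cyclic elements (\cite{Kos59}).

\begin{prop}\label{prop:Coxeter}
Let $\bfM$ be a split simple adjoint group over $\Q_{p}$ with Coxeter number $h=p-1$.
Then $M:=\bfM(\Q_{p})$ has a rational irreducible supercuspidal representation of depth $r:=p/(p-1)$.
\end{prop}

\begin{proof}
Since $p>h$, the prime $p$ is suitable for $\bfM$ and does not divide the order of its Weyl group $W$.
We identify the Lie algebra with its dual by Lemma \ref{lem:chart}.
We fix a pinning over $\Z_{p}$, with split torus $\bfS$ and hyperspecial point $o$.
Let $\gamma$ be the highest root and $\rho^{\vee}$ the sum of the fundamental coweights.
We order the invariants so that $d_{l}=h$; then $d_{i}<h$ for $i<l$.

We first claim that the regular elements of $X_{\ast}(\bfS)\otimes\Fp$ form one $W$-orbit.
Up to $W$, such an element is represented by a coweight in the interior of $p$ times the fundamental alcove.
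Its affine coordinates $n_{j}\geq1$ satisfy $\sum a_{j}n_{j}=h+1$, where the $a_{j}$ are the labels of the extended Dynkin diagram and $\sum a_{j}=h$.
Thus $n_{j}=2$ at one node with $a_{j}=1$, and $n_{j}=1$ elsewhere.
The stabilizer of the alcove in the extended affine Weyl group permutes these nodes transitively, and $\rho^{\vee}$ is one of the solutions.
This proves the claim.
In particular, all nonzero multiples of $\rho^{\vee}$ modulo $p$ are conjugate.
Hence $P_{i}(\rho^{\vee})\equiv0$ modulo $p$ for $i<l$, and $P_{l}(\rho^{\vee})$ is a unit.

We next consider the cyclic elements
\[
C(c):=\sum_{\text{$\alpha$ simple}}E_{\alpha}+cE_{-\gamma},
\]
which satisfy $\Ad(\rho^{\vee}(t))C(c)=t\,C(t^{-h}c)$.
This relation shows that $P_{i}(C(c))=0$ for $i<l$, and that $P_{l}(C(c))=\kappa c$ for some $\kappa\in\Z_{p}$.
At the point $o+\rho^{\vee}/h$, the element $C(p)$ has level $1/h$.
It is semistable, because the reductive quotient is a torus and the weights of $C(p)$ satisfy a linear relation with positive coefficients.
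By Lemma \ref{lem:ss}, $\kappa$ is a unit.
So we can choose $c\in\Z_{p}^{\times}$ such that $C(c)$ and $\rho^{\vee}$ have the same invariants modulo $p$.
Their reductions are then conjugate over $\Fp$ by Lang's theorem.
By Hensel's lemma, $C(c)=\Ad(g)Z$ for some $g\in\bfM(\Z_{p})$ and some $Z\in X_{\ast}(\bfS)\otimes\Z_{p}$ with regular reduction.

We write $L:=\Q_{p}(\mu_{p})=\Q_{p}(\lambda)$ with $\lambda^{h}=-p$, and put
\[
X:=\lambda^{-p}\Ad(\rho^{\vee}(\lambda))C(c)=-p^{-1}\sum_{\text{$\alpha$ simple}}E_{\alpha}+cp^{-2}E_{-\gamma}.
\]
This element is $\Q_{p}$-rational.
Its centralizer $\bfT$ is the conjugate of $\bfS$ by $\rho^{\vee}(\lambda)g$, and splits over $L$.
As a linear form on $\Lie\bfT$, we have $X=\lambda^{-p}\ell$ with $\ell\in X^{\ast}(\bfT)\otimes\Z_{p}$, and $\ell$ takes unit values on all coroots.
Since $X$ is rational, a generator of $\Gal(L/\Q_{p})$ multiplies $\ell$ by a root of unity of order $h$.
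It therefore acts on $X^{\ast}(\bfT)$ as a Coxeter element (\cite[Theorem 4.2]{Spr74}), and $\bfT$ is anisotropic.
The point of the building attached to $\bfT$ is $y:=\rho^{\vee}(\lambda)\cdot o$.
The jumps of the filtration at $y$ lie in $h^{-1}\Z$, so $r/2=p/(2h)$ is not a jump.

As $L$ contains $\mu_{p}$, the group $1+\mfp_{L}$ has a character $\chi$ of order $p$ which is trivial on $1+\mfp_{L}^{p+1}$ but not on $1+\mfp_{L}^{p}$ (\cite[Chapter I, Sections 5 and 6]{FV02}).
We define a character $\theta$ of $T:=\bfT(\Q_{p})$ as the composite
\[
T\subset X_{\ast}(\bfT)\otimes\mcO_{L}^{\times}
\longrightarrow X_{\ast}(\bfT)\otimes(1+\mfp_{L})
\xrightarrow{\ \ell\ }1+\mfp_{L}\xrightarrow{\ \chi\ }\mu_{p}.
\]
For $Y\in\Lie\bfT$ of level at least $r$, we have $\theta(\exp Y)=\chi(1+\lambda^{p}X(Y))$.
Thus $\theta$ has depth $r$ and is represented on $T_{r}$ by a unit multiple of $X$.
In particular it is generic.
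By \cite{Adl98} and \cite{Yu01}, it has a canonical extension $\hat{\theta}$ to $TM_{y,r/2}=TM_{y,(r/2)+}$, and
\[
\tau:=\cInd_{TM_{y,r/2}}^{M}\hat{\theta}
\]
is irreducible supercuspidal of depth $r$.
Here $\hat{\theta}$ is the extension which is trivial on Yu's subgroup $(T,M)_{y,(r+,(r/2)+)}$.

Finally, let $\sigma\in\Aut(\C)$, and let $u\in\mu_{p-1}(\Z_{p})$ be congruent to $u_{\sigma}$.
The element $\rho^{\vee}(u)\in M$ fixes $y$ and multiplies $X$ by $u$.
So it normalizes $T$ and takes $\theta$ to $\theta^{u}=\sigma\circ\theta$.
It therefore takes $\hat{\theta}$ to $\sigma\circ\hat{\theta}$, and $\tau^{\sigma}\cong\tau$.
\end{proof}

\begin{prop}\label{prop:GL}
Let $m\geq1$ and $N=(p-1)p^{m-1}$.
Then $\GL_{N}(\Q_{p})$ has a rational irreducible supercuspidal representation of depth $m+\frac{1}{p-1}$.
\end{prop}

\begin{proof}
The Galois group of $\Q_{p}(\mu_{p^{m}},p^{1/p^{m}})$ over $\Q_{p}$ is $\Z/p^{m}\Z\rtimes(\Z/p^{m}\Z)^{\times}$, and its last upper ramification break is $m+\frac{1}{p-1}$ (\cite{Viv04}).
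A faithful character of $\Z/p^{m}\Z$ induces a faithful irreducible representation of dimension $N$ with rational character.
The local Langlands correspondence for $\GL_{N}$, twisted by $|\det|^{(N-1)/2}$, commutes with $\Aut(\C)$ (\cite{Hen01}) and preserves the depth (\cite{ABPS16}).
This gives the required representation.
\end{proof}

\subsection{Main theorem}
We now drop the standing assumptions on $F$ and $p$, and collect the results.

\begin{thm}[Main theorem]\label{thm:main}
Let $\bfG$ be tamely ramified over $F$, and $\pi$ an irreducible smooth representation of $G$ of depth $r>0$.
We put $m:=m(\bfG,p)$.
\begin{enumerate}
\item
Assume that $p$ is suitable, and put $n:=\max\{1,\lceil\frac{r}{e}-\frac{1}{p-1}\rceil\}$.
Then, for some $i$, the field $\Q(\pi)$ contains the subfield of $\Q(\mu_{p^{n}})$ fixed by the $d_{i}$-torsion subgroup of $(\Z/p^{n}\Z)^{\times}$.
\item
If $\Q(\pi)=\Q$, then $p-1$ divides some $d_{i}$.
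If moreover $p$ is odd and suitable, then $r\leq e(m+\frac{1}{p-1})$.
\item
Assume that $F=\Q_{p}$ with $p$ odd, that $\bfG$ is split with connected center, and that $m\geq1$.
Then $G$ has a rational irreducible representation of depth $1+\frac{1}{p-1}$.
For $\bfG=\GL_{N}$, there is one of depth $m+\frac{1}{p-1}$.
\end{enumerate}
\end{thm}

\begin{proof}
We take $d=d_{i}$ as in Proposition \ref{prop:key}.
If $\pi^{\sigma}\cong\pi$, then $u_{\sigma}^{d}-1\in\Z_{p}$ is divisible by $p^{n}$.
Hence $\sigma$ fixes the field in (1) pointwise, which proves (1).

We next show (2).
There is nothing to prove for $p=2$.
If $p$ is odd and suitable, then (1) implies that the cyclic group $(\Z/p^{n}\Z)^{\times}$ is killed by $d_{i}$.
Thus $1\leq n\leq m$, and both assertions follow.
If $p$ is odd and not suitable, then one of the following holds: $p=3$ and $\bfG$ is not a torus; $p=5$ and $\bfG$ has a factor of type $E_{8}$; or $\bfG$ has a factor of type $A_{j}$ with $p\mid j+1$.
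Accordingly, $2$, $8$ or $p-1$ is one of the degrees, and it is divisible by $p-1$.

Finally we show (3).
By assumption, the even number $h:=p-1$ divides a degree of some simple factor of $\bfG$.
Then that factor has a connected subdiagram with Coxeter number $h$.
Indeed, in the classical types one of $A_{h-1}$, $B_{h/2}$, $C_{h/2}$ and $D_{h/2+1}$ has this property.
In the exceptional types, the possibilities are as follows:
\[
\begin{array}{c|l|l}
\text{type}&h&\text{subdiagram}\\ \hline
G_{2}&2,6&A_{1},G_{2}\\
F_{4}&2,4,6,12&A_{1},B_{2},B_{3},F_{4}\\
E_{6}&2,4,6,12&A_{1},A_{3},A_{5},E_{6}\\
E_{7}&2,4,6,10,12,18&A_{1},A_{3},A_{5},D_{6},E_{6},E_{7}\\
E_{8}&2,4,6,10,12,18,30&A_{1},A_{3},A_{5},D_{6},E_{6},E_{7},E_{8}
\end{array}
\]
The center of the corresponding Levi subgroup is a split torus.
Thus the map to its adjoint group is surjective on $\Q_{p}$-points and on Moy--Prasad subgroups.
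We pull back the representation of Proposition \ref{prop:Coxeter}, and apply Lemma \ref{lem:ind}.
For $\GL_{N}$, we have $(p-1)p^{m-1}\leq N$, and we apply Lemma \ref{lem:ind} to the representation of Proposition \ref{prop:GL}, extended trivially to the remaining factors $\GL_{1}$.
\end{proof}

\begin{rem}
The theorem applies to automorphic forms without any assumption on Galois representations.
Let $\Pi=\bigotimes_{p}\Pi_{p}$ be the finite part of an automorphic representation of a connected reductive group over $\Q$.
Then $\Q(\Pi)$ contains every $\Q(\Pi_{p})$.
Let $S$ be a finite set of odd suitable primes at which the group is tamely ramified and $\Pi_{p}$ has positive depth, and let $n_{p}$ be the integer in Theorem \ref{thm:main} (1).
Since cyclotomic fields of coprime conductors are linearly disjoint, we get
\[
[\Q(\Pi):\Q]\geq\prod_{p\in S}\frac{(p-1)p^{n_{p}-1}}{\max_{i}\gcd\bigl(d_{i},(p-1)p^{n_{p}-1}\bigr)}.
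\]
\end{rem}

\begin{thebibliography}{ABPS16}

\bibitem[Adl98]{Adl98}
J.~D. Adler, \emph{Refined anisotropic $K$-types and supercuspidal representations}, Pacific J. Math. \textbf{185} (1998).

\bibitem[AM02]{AM02}
A.~Alekseev and E.~Meinrenken, \emph{Poisson geometry and the Kashiwara--Vergne conjecture}, C. R. Math. Acad. Sci. Paris \textbf{335} (2002).

\bibitem[ABPS16]{ABPS16}
A.-M. Aubert, P.~Baum, R.~Plymen, and M.~Solleveld, \emph{Depth and the local Langlands correspondence}, Arbeitstagung Bonn 2013, Progr. Math. \textbf{319}, 2016.

\bibitem[BR85]{BR85}
P.~Bardsley and R.~W. Richardson, \emph{\'Etale slices for algebraic transformation groups in characteristic $p$}, Proc. London Math. Soc. (3) \textbf{51} (1985).

\bibitem[Bou]{Bou}
N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 1--3}, Springer, 1989.

\bibitem[BS08]{BS08}
M.~Boyarchenko and M.~Sabitova, \emph{The orbit method for profinite groups and a $p$-adic analogue of Brown's theorem}, Israel J. Math. \textbf{165} (2008).

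\bibitem[Bru95]{Bru95}
A.~Brumer, \emph{The rank of $J_{0}(N)$}, Ast\'erisque \textbf{228} (1995).

\bibitem[BK94]{BK94}
A.~Brumer and K.~Kramer, \emph{The conductor of an abelian variety}, Compositio Math. \textbf{92} (1994).

\bibitem[CDT25]{CDT25}
T.-H. Chen, S.~DeBacker, and C.-C. Tsai, \emph{Langlands parameters for Moy--Prasad types}, preprint, 2025.

\bibitem[CF26]{CF26}
S.~Cotner and T.~Feng, \emph{Local Langlands functoriality for Yu's supercuspidals I: Kaletha's parametrization}, arXiv:2609.16381.

\bibitem[Dem73]{Dem73}
M.~Demazure, \emph{Invariants sym\'etriques entiers des groupes de Weyl et torsion}, Invent. Math. \textbf{21} (1973).

\bibitem[FV02]{FV02}
I.~B. Fesenko and S.~V. Vostokov, \emph{Local fields and their extensions}, second ed., Amer. Math. Soc., 2002.

\bibitem[Fin21]{Fin21}
J.~Fintzen, \emph{On the Moy--Prasad filtration}, J. Eur. Math. Soc. \textbf{23} (2021).

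\bibitem[GS09]{GS09}
J.~Gonz\'alez-S\'anchez, \emph{Kirillov's orbit method for $p$-groups and pro-$p$ groups}, Comm. Algebra \textbf{37} (2009).

\bibitem[Hen01]{Hen01}
G.~Henniart, \emph{Sur la conjecture de Langlands locale pour $\GL_{n}$}, J. Th\'eor. Nombres Bordeaux \textbf{13} (2001).

\bibitem[How77]{How77}
R.~Howe, \emph{Kirillov theory for compact $p$-adic groups}, Pacific J. Math. \textbf{73} (1977).

\bibitem[JZ06]{JZ06}
A.~Jaikin-Zapirain, \emph{Zeta function of representations of compact $p$-adic analytic groups}, J. Amer. Math. Soc. \textbf{19} (2006).

\bibitem[Jan04]{Jan04}
J.~C. Jantzen, \emph{Nilpotent orbits in representation theory}, Lie theory, Progr. Math. \textbf{228}, 2004.

\bibitem[KV78]{KV78}
M.~Kashiwara and M.~Vergne, \emph{The Campbell--Hausdorff formula and invariant hyperfunctions}, Invent. Math. \textbf{47} (1978).

\bibitem[KV06]{KV06}
D.~Kazhdan and Y.~Varshavsky, \emph{Endoscopic decomposition of certain depth zero representations}, Studies in Lie theory, Progr. Math. \textbf{243}, 2006.

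\bibitem[Kos59]{Kos59}
B.~Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. \textbf{81} (1959).

\bibitem[Mis26]{Mis26}
M.~Mishra, \emph{The local Langlands correspondence for tamely ramified groups}, arXiv:2612.18603.

\bibitem[MP94]{MP94}
A.~Moy and G.~Prasad, \emph{Unrefined minimal $K$-types for $p$-adic groups}, Invent. Math. \textbf{116} (1994).

\bibitem[MP96]{MP96}
A.~Moy and G.~Prasad, \emph{Jacquet functors and unrefined minimal $K$-types}, Comment. Math. Helv. \textbf{71} (1996).

\bibitem[Ren10]{Ren10}
D.~Renard, \emph{Repr\'esentations des groupes r\'eductifs $p$-adiques}, Cours Sp\'ecialis\'es \textbf{17}, Soc. Math. France, 2010.

\bibitem[Ric67]{Ric67}
R.~W. Richardson, \emph{Conjugacy classes in Lie algebras and algebraic groups}, Ann. of Math. (2) \textbf{86} (1967).

\bibitem[Ser07]{Ser07}
J.-P. Serre, \emph{Bounds for the orders of the finite subgroups of $G(k)$}, Group representation theory, EPFL Press, 2007.

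\bibitem[ST68]{ST68}
J.-P. Serre and J.~Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. (2) \textbf{88} (1968).

\bibitem[ShT14]{ShT14}
S.~W. Shin and N.~Templier, \emph{On fields of rationality for automorphic representations}, Compos. Math. \textbf{150} (2014).

\bibitem[Spr74]{Spr74}
T.~A. Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. \textbf{25} (1974).

\bibitem[SS70]{SS70}
T.~A. Springer and R.~Steinberg, \emph{Conjugacy classes}, Lecture Notes in Math. \textbf{131}, 1970.

\bibitem[Tho86]{Tho86}
R.~C. Thompson, \emph{Proof of a conjectured exponential formula}, Linear and Multilinear Algebra \textbf{19} (1986).

\bibitem[Vin76]{Vin76}
\`E.~B. Vinberg, \emph{The Weyl group of a graded Lie algebra}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{40} (1976).

\bibitem[Viv04]{Viv04}
F.~Viviani, \emph{Ramification groups and Artin conductors of radical extensions of $\Q$}, J. Th\'eor. Nombres Bordeaux \textbf{16} (2004).

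\bibitem[Yu01]{Yu01}
J.-K. Yu, \emph{Construction of tame supercuspidal representations}, J. Amer. Math. Soc. \textbf{14} (2001).

\end{thebibliography}

\end{document}
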